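\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gX}{\mathfrak{X}}
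\newcommand{\ga}{\mathfrak{a}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hecke algebras at weight $1$ Eisenstein points]{On the Gorenstein defect and the congruence number of Hecke algebras at weight $1$ Eisenstein points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weight $1$ Eisenstein series of character $\chi$ which is irregular at $p$, and let $\T$ be the local factor of Hida's cuspidal Hecke algebra at the maximal ideal of $f$. Assuming that $p$ divides neither the conductor $N$ of $\chi$ nor the order of $(\Z/N\Z)^\times$, we compute the Cohen--Macaulay type of $\T$ in terms of two class groups, and show that $\T$ is Gorenstein, or equivalently a complete intersection, exactly when both vanish. Further, we prove that the congruence number of $f$ is $p^{-1}(\cL(\chi)+\cL(\chi^{-1}))L(\chi,0)L(\chi^{-1},0)$. This establishes all three parts of a conjecture of Maksoud. Both results follow from a modularity theorem which identifies $\T$ and the module of Hida families with coherent cohomology groups of a projective moduli space of ordinary Galois representations.
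\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

Let $\chi$ be an odd primitive Dirichlet character of conductor $N$ and let $p$ be a prime such that
\begin{equation}\label{hyp}
\chi(p)=1\qquad\text{and}\qquad p\nmid N\cdot\#(\Z/N\Z)^\times .
\end{equation}
In particular $p$ is odd. The weight $1$ Eisenstein series attached to $\mathbf 1$ and $\chi$ then has a single $p$-stabilisation
\[
f=\sum_{n\geqslant1}q^n\sum_{d\mid n,\ p\nmid d}\chi(d),
\]
and the trivial zero of the Kubota--Leopoldt $p$-adic $L$-function makes $f$ cuspidal as a $p$-adic form. Betina, Dimitrov and Pozzi \cite{BDP} determined the local ring of the eigencurve at $f$. It is not Gorenstein, but its cuspidal quotient is \'etale over the weight space, because the sum of $\cL$-invariants $\cL(\chi)+\cL(\chi^{-1})$ does not vanish. As $p$ is invertible in that local ring, it sees neither the congruences between $f$ and other forms nor the class groups attached to $\chi$. In this paper we describe the cuspidal Hecke algebra without inverting $p$.

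Let $\cO$ be the ring of integers of a finite extension $E$ of $\Q_p$ containing the values of $\chi$, with uniformiser $\varpi$ and residue field $\F$. Let $\varLambda=\cO[[X]]$ be the Iwasawa algebra, weight $1$ being given by $X=0$. Denote by $\T$ the localisation of Hida's cuspidal ordinary Hecke algebra of tame level $N$ at the maximal ideal defined by $f$ modulo $\varpi$, and by $\bS\simeq\Hom_\varLambda(\T,\varLambda)$ the corresponding module of $\varLambda$-adic cuspforms. The Cohen--Macaulay type of $\T$ is the minimal number of generators of the $\T$-module $\bS$. It equals $1$ exactly when $\T$ is Gorenstein.

Let $H$ be the field cut out by $\chi$ and let $\Delta=\Gal(H/\Q)$. For a $\Z_p[\Delta]$-module $M$ and a character $\psi$ of $\Delta$, we write $M_\psi$ for the $\psi$-eigenspace of $M\otimes_{\Z_p}\cO$. Let $A$ be the $p$-part of the class group of $H$, let $A'$ be its quotient by the classes of the primes above $p$, and put $r_\psi=\dim_\F (A'_\psi/\varpi A'_\psi)$.

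\begin{theoremletter}\label{thmA}
\begin{enumerate}
\item The Cohen--Macaulay type of $\T$ is $1+r_\chi+r_{\chi^{-1}}$.
\item The ring $\T$ is Gorenstein if and only if $A'_\chi=A'_{\chi^{-1}}=0$. In that case it is a complete intersection of the form $\varLambda[[t_1,t_2]]/(g_1,g_2)$.
\end{enumerate}
\end{theoremletter}

Given an $\cO$-algebra homomorphism $\lambda:\T\to\cO$, put $x=\lambda(X)$ and $\T_x=\T/(X-x)$. The \emph{congruence ideal} of $\lambda$ is $\eta_\lambda=\lambda(\Ann_{\T_x}(\ker\lambda))$. It measures the congruences between the eigenform $\lambda$ and the other ordinary $p$-adic cuspforms of the same weight.

\begin{theoremletter}\label{thmB}
The congruence ideal of $f$ is generated by
\[
c_f=\frac{\cL(\chi)+\cL(\chi^{-1})}{p}\,L(\chi,0)\,L(\chi^{-1},0),
\]
where the $\cL$-invariants are defined in \eqref{L-inv}.
\end{theoremletter}

The \'etaleness theorem of \cite{BDP} amounts to the non-vanishing of this ideal, so Theorem~\ref{thmB} is its integral refinement.

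Theorems~\ref{thmA}(ii) and~\ref{thmB} were conjectured under the hypothesis \eqref{hyp} by Maksoud \cite[\S1.5]{Mak}, as weight $1$ counterparts of the theorems of Mazur \cite{Maz} and Merel \cite{Me} on the Eisenstein Hecke algebra of prime level. He proved them for quadratic $\chi$, using forms with complex multiplication and the work of Betina and Dimitrov \cite{BD}. For general $\chi$ he showed that $c_f$ is a unit if and only if the congruence ideal is trivial. He also obtained one implication of Theorem~\ref{thmA}(ii) when the normalised logarithm of one of the two Gross--Stark units is a $p$-adic unit, and the other assuming the conjecture of McCallum and Sharifi. The formula for the type is not part of the conjecture, and appears to be new even for quadratic $\chi$. For the relation between Gorensteinness and class groups in the absence of a trivial zero, see Wake and Wang-Erickson \cite{WWE}.

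The difficulty is that the residual representation $\chi\oplus\mathbf 1$ is both reducible and trivial at $p$. Following Calegari and Emerton \cite{CE}, Maksoud rigidifies its deformations by an ordinary line in generic position. When $A'_\chi\neq0$ the resulting deformation space contains a family of extensions of $\mathbf 1$ by $\chi$ in characteristic $p$, so it is not finite over $\varLambda$ and cannot be $\Spec\T$. We compactify it by asking only that the ordinary line should not be stable under the global Galois group. This gives a scheme $Y$, projective over a complete local ring, whose reduced closed fibre is the union of $\mathbb P^{r_\chi}$ and $\mathbb P^{r_{\chi^{-1}}}$ meeting in a point. It is the zero locus of a section of a vector bundle on a regular scheme $Z$ with an ample line bundle $\cO_Z(1)$. Its expected dimension is $2$, but its actual dimension is larger when the class groups have large rank. We therefore replace its structure sheaf by the Koszul complex $\cK$ of the section.

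\begin{theoremletter}\label{thmC}
The complexes $\RG(Z,\cK)$ and $\RG(Z,\cK(1))$ are concentrated in degree $0$, and there are compatible isomorphisms
\[
\rH^0(Z,\cK)\simeq\T,\qquad \rH^0(Z,\cK(1))\simeq\bS .
\]
\end{theoremletter}

The integer in Theorem~\ref{thmA}(i) is then the number of independent linear forms on the closed fibre of $Y$.

For a complete intersection, the congruence ideal is the Fitting ideal of the cotangent module. This fails for all other finite flat algebras with non-zero congruence ideal, by the numerical criterion of Wiles and Lenstra \cite{Le}. We show that it holds for $\T$ in all cases, provided that the cotangent module is computed on $Y$. A point $y\in Y(\cO)$ defines a homomorphism $\lambda_y:\T\to\cO$, and every eigenform arises in this way after enlarging $\cO$. Let $\Phi_y$ be the cotangent module at $y$ of the fibre of $Y$ over the weight of $y$. Its Pontryagin dual is an adjoint Selmer group, namely the group of first order deformations with constant determinant of the Galois representation together with its ordinary line.

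\begin{theoremletter}\label{thmD}
For every $y\in Y(\cO)$ the congruence ideal of $\lambda_y$ is $\Fitt_\cO(\Phi_y)$.
\end{theoremletter}

Theorem~\ref{thmB} follows by computing $\Phi_y$ at $f$ with class field theory.

Our proof of Theorem~\ref{thmC} rests on two deep results, recalled as Theorems~\ref{pan} and~\ref{NT}. The first is Pan's extension \cite{Pan} of the Skinner--Wiles theorem, and the second is the vanishing of adjoint Selmer groups proved by Newton and Thorne \cite{NT}. They control the underlying topological space and the generic points, and we recover the integral structure from a vanishing theorem on $Z$ and Grothendieck duality. The explicit presentation in \S\ref{sec:moduli} adapts the method of Boston \cite{Bo} to the generalised matrix algebras of \cite{BC} and \cite{WE}. Pushing forward a Koszul complex is the Kempf--Weyman technique \cite{We}. Snowden \cite{Sn} used related geometric methods for local ordinary deformation rings, and Koszul complexes enter Ribet's method in \cite{DKSW}. The proof of Theorem~\ref{thmD} is a projective version of Tate's argument in \cite[Appendix]{MR}. We do not treat the primes $p$ dividing $\#(\Z/N\Z)^\times$, which are allowed in \cite{BDP}.

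\section{A moduli space of ordinary Galois representations}\label{sec:moduli}

We write $\G_L$ for the absolute Galois group of a field $L$, fix embeddings $\bar\Q\hookrightarrow\bar\Q_\ell$, and use arithmetic Frobenius elements. Let $\G_\Q^{Np}$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Let $\varepsilon$ be the $p$-adic cyclotomic character and $\Q_\infty$ the $\Z_p$-extension of $\Q$. We normalise $\log_p$ by $\log_p(p)=0$ and define
\[
\kappa:\G_\Q\to\varLambda^\times,\qquad \kappa(g)=(1+X)^{\log_p\varepsilon(g)/\log_p(1+p)}.
\]
Homomorphisms from profinite groups are understood to be continuous.

\subsection{The Galois group}
Let $\Pi$ be the Galois group over $H$ of the maximal pro-$p$ extension of $H$ unramified outside $Np$, and let $G$ be the Galois group of the same extension over $\Q$. The group $\Pi$ is finitely generated. As $p\nmid\#\Delta$, we may fix a splitting $G=\Pi\rtimes\Delta$. Let $e_\psi\in\cO[\Delta]$ be the idempotent of a character $\psi$.

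By \eqref{hyp}, for $\ell\mid N$ every character of $\G_{\Q_\ell}$ with pro-$p$ image is unramified. Hence the maximal abelian pro-$p$ quotient of $G$ is $\Gal(\Q_\infty/\Q)$.

Since $p$ splits completely in $H$, the image of $\G_{\Q_p}$ in $G$ lies in $\Pi$. Choose $\gamma$ in the inertia group at $p$ with $\varepsilon(\gamma)=1+p$, and a Frobenius element $\varphi\in\G_{\Q_p}$ with $\varepsilon(\varphi)=1$. They form a $\Z_p$-basis of the maximal abelian pro-$p$ quotient of $\G_{\Q_p}$, so they generate the image of $\G_{\Q_p}$ in $\Pi$.

For $\psi=\chi^{\pm1}$, the $\cO$-module $(\cO_H[\frac1p]^\times\otimes\Z_p)_\psi$ is free of rank $1$ by Dirichlet's unit theorem. Let $u_\psi$ be a basis. Using the embedding $H\hookrightarrow\Q_p$, put
\begin{equation}\label{L-inv}
o_\psi=\ord_p(u_\psi),\qquad l_\psi=\frac{\log_p(u_\psi)}{\log_p(1+p)},\qquad
\cL(\psi^{-1})=-\frac{\log_p(u_\psi)}{\ord_p(u_\psi)} .
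\end{equation}
The divisor map on $p$-units gives an exact sequence
\begin{equation}\label{AA}
0\to\cO/(o_\psi)\to A_\psi\to A'_\psi\to0,
\end{equation}
which shows in particular that $o_\psi\ne0$. Let $\gX=\Pi^{\mathrm{ab}}$, and denote by $\gamma_\psi,\varphi_\psi$ the projections of $\gamma,\varphi$ to $\gX_\psi$.

\begin{lemma}\label{cft}
For $\psi=\chi^{\pm1}$ there is an exact sequence
\[
0\to\cO^2/\cO\cdot(-l_\psi,o_\psi)\xrightarrow{(\gamma_\psi,\varphi_\psi)}\gX_\psi\to A'_\psi\to0 .
\]
\end{lemma}

\begin{proof}
The inertia group in $\gX$ of a prime above $\ell\mid N$ is a quotient of the multiplicative group of the residue field, so it is fixed by the inertia group of $\ell$ in $\Delta$. As $\psi$ is ramified at $\ell$, it maps to zero in $\gX_\psi$. Class field theory therefore gives an exact sequence
\[
(\cO_H[\tfrac1p]^\times\otimes\Z_p)_\psi\to\Big(\bigoplus_{v\mid p}\widehat{H_v^\times}\Big)_\psi\to\gX_\psi\to A'_\psi\to0,
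\]
where the hat denotes $p$-adic completion. The second term is $\widehat{\Q_p^\times}\otimes\cO$, and the local reciprocity map sends $t$ to $\gamma^{-\log_p(t)/\log_p(1+p)}\varphi^{\ord_p(t)}$.
\end{proof}

Choose generators $g_1,\dots,g_m$ of $\Pi$, not necessarily minimal, with $m\geqslant2$, $g_1=\gamma$ and $g_2=\varphi$. Let $F$ be the free pro-$p$ group on the $\Delta$-set $\Delta\times\{1,\dots,m\}$, and put $x_i=(1,i)$ and $\cG=F\rtimes\Delta$. Sending $x_i$ to $g_i$ defines a surjection $\cG\to G$, whose kernel we denote by $\cN\subset F$.

\begin{lemma}\label{euler}
For $\psi\in\{\mathbf 1,\chi,\chi^{-1}\}$ one has $\dim_\F\Hom_\cG(\cN,\F(\psi))\leqslant m-1$.
\end{lemma}

\begin{proof}
One has $\rH^1(\cG,\F(\psi))=\Hom_\Delta(F,\F(\psi))=\F^m$ and $\rH^2(\cG,\F(\psi))=0$. By inflation and restriction the dimension in question is
\[
m-\dim\rH^1(G,\F(\psi))+\dim\rH^2(G,\F(\psi)).
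\]
The kernel of $\G_\Q^{Np}\to G$ has no quotient of order $p$, so inflation to $\G_\Q^{Np}$ is bijective on $\rH^1$ and injective on $\rH^2$. For $\G_\Q^{Np}$, Tate's Euler characteristic formula gives $\dim\rH^1-\dim\rH^2=1$, both for odd $\psi$ and for $\psi=\mathbf 1$.
\end{proof}

\subsection{Equations for representations}
Let $B^\circ=\cO[z,a_i,b_i,c_i,d_i]_{1\leqslant i\leqslant m}$, graded by $\deg b_i=1$ and $\deg c_i=-1$, the other variables having degree $0$. Its degree $0$ part is $P^\circ=\cO[z,a_i,d_i,b_ic_j]$. Let $(P,\gm_P)$ be the completion of $P^\circ$ at $(\varpi,z,a_i,d_i,b_ic_j)$, and let $B=B^\circ\otimes_{P^\circ}P$. This is a Noetherian graded ring whose graded pieces are finite over $B_0=P$. Its unique maximal homogeneous ideal is $\gM=(\varpi,z,a_i,b_i,c_i,d_i)$.

The finite $P$-algebra $\left(\begin{smallmatrix}B_0&B_1\\B_{-1}&B_0\end{smallmatrix}\right)$ is profinite, and its elements congruent to $1$ modulo $\gM$ form a pro-$p$ group. There is thus a unique representation $\rho$ of $\cG$ in this algebra such that
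\[
\rho(x_i)=\begin{pmatrix}1+a_i&b_i\\c_i&1+d_i\end{pmatrix},\qquad
\rho(\delta)=\begin{pmatrix}\chi(\delta)&0\\0&1\end{pmatrix}\quad(\delta\in\Delta).
\]
The $\cO$-algebra $P$ is topologically generated by $z$ and the traces of $\rho$, since
\begin{equation}\label{traces}
1+a_i=\tr\rho(e_\chi x_i),\quad 1+d_i=\tr\rho(e_{\mathbf 1}x_i),\quad b_ic_j=\tr\rho(e_\chi x_ie_{\mathbf 1}x_j).
\end{equation}
We make $P$ a $\varLambda$-algebra by sending $1+X$ to $\det\rho(x_1)$. Let $I\subset\gM$ be the homogeneous ideal generated by the entries of $\rho(r)-1$ for $r\in\cN$, so that $\rho$ modulo $I$ is a representation of $G$.

\begin{lemma}\label{presentation}
The ideal $I$ is generated by $2m-2$ elements of degree $0$, together with $m-1$ elements of degree $1$ and $m-1$ elements of degree $-1$.
\end{lemma}

\begin{proof}
Since $I^2\subset\gM I$, the map $r\mapsto\rho(r)-1$ is a homomorphism $\cN\to\mathrm M_2(I/\gM I)$. It is invariant under conjugation by $F$, because $\rho(F)\equiv1$ modulo $\gM$. Under conjugation by $\Delta$ its four entries transform by $\mathbf 1,\chi,\chi^{-1},\mathbf 1$. By Lemma~\ref{euler} the values of each entry span a subspace of $I/\gM I$ of dimension at most $m-1$. The graded Nakayama lemma concludes the proof.
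\end{proof}

\subsection{The moduli space}
Adjoin two variables $u,w$ and grade $B[u,w]$ by $\Z^2$, with $P$ in degree $(0,0)$ and
\[
\deg u=(1,0),\quad\deg w=(0,1),\quad\deg b_i=(-1,1),\quad\deg c_i=(1,-1).
\]
The corresponding action of $\mathbb G_m^2$ is a diagonal change of basis for the pair formed by $\rho$ and the row vector $\xi=(u,w)$. Let $W\subset\Spec B[u,w]$ be the union of the open sets $D(uw)$, $D(ub_i)$ and $D(wc_i)$. On each of them the degrees of the two inverted variables form a basis of $\Z^2$. Hence $W$ is a $\mathbb G_m^2$-torsor over a scheme $Z$, with charts obtained by setting these two variables equal to $1$. The homogeneous functions of degree $(i,j)$ define a line bundle $\cO_Z(i,j)$, and we put $\cO_Z(t)=\cO_Z(t,t)$.

The $P$-algebra $\bigoplus_{t\geqslant0}B[u,w]_{(t,t)}$ is generated by the elements
\begin{equation}\label{sections}
uw,\qquad u^2b_i,\qquad w^2c_i
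\end{equation}
of degree $(1,1)$, as one sees by removing the factors $b_ic_j$ from a monomial. Its $\operatorname{Proj}$ is $Z$. Thus $\pi:Z\to\Spec P$ is projective and $\cO_Z(1)$ is generated by its global sections.

The same construction applied to $B^\circ$ gives $W^\circ\to Z^\circ$, of which $W\to Z$ is the flat base change along $P^\circ\to P$. The scheme $Z^\circ$ is smooth over $\cO$ of relative dimension $4m+1$. The degrees of all the variables add up to $(1,1)$, so its canonical bundle is $\cO_{Z^\circ}(-1)$. The closed points of $Z$ lie over $\gm_P$, and there $Z$ and $Z^\circ$ have the same completed local rings. Hence $Z$ is regular, of dimension $4m+2$ at each closed point.

The ordinary condition is $\xi\rho(x_1)=\xi$ and $\xi\rho(x_2)=(1+z)\xi$. It is expressed by the four elements
\begin{equation}\label{local}
ua_1+wc_1,\quad u(a_2-z)+wc_2,\qquad ub_1+wd_1,\quad ub_2+w(d_2-z),
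\end{equation}
the first two of degree $(1,0)$ and the last two of degree $(0,1)$.

\begin{defn}
Let $s_1,\dots,s_{4m}$ be the generators from Lemma~\ref{presentation} together with the elements \eqref{local}. They form a section $s$ of $\cE=\bigoplus_\nu\cO_Z(\deg s_\nu)$. We let $Y\subset Z$ be the zero scheme of $s$, and $\cK=\bigwedge^\bullet\cE^\vee$ its Koszul complex, placed in degrees $[-4m,0]$. For $x\in\varpi\cO$ we define $Y_x$ and $\cK_x$ in the same way, with the additional equation $X-x$.
\end{defn}

Note that $\det\cE=\cO_Z(2)$.

Let $C$ be an Artinian local ring. A point of $Y(C)$ gives a homomorphism $P\to C$, a representation $\rho_C:G\to\GL_2(C)$ and a surjection $\xi:C^2\to C$, the pair $(\rho_C,\xi)$ being defined up to a diagonal change of basis.

\begin{lemma}\label{points}
\begin{enumerate}
\item One has $\det\rho_C=\chi\kappa$.
\item The kernel of $\xi$ is $\G_{\Q_p}$-stable, and $\G_{\Q_p}$ acts on the quotient by the unramified character sending $\varphi$ to $1+z$.
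\item For $\ell\mid N$ the inertia group at $\ell$ acts through $\chi\oplus\mathbf 1$.
\item If $C$ is a field, then the kernel of $\xi$ is not $G$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The character $\chi^{-1}\det\rho:G\to(P/I_0)^\times$ has pro-$p$ image. It therefore factors through $\Gal(\Q_\infty/\Q)$, and it sends the generator $\gamma$ to $1+X$.

(ii) The elements of $\left(\begin{smallmatrix}B_0&B_1\\B_{-1}&B_0\end{smallmatrix}\right)$ which preserve $\ker\xi$ form a $P$-subalgebra, hence a closed subset. The claim follows from \eqref{local}, as $\gamma$ and $\varphi$ generate the image of $\G_{\Q_p}$ and a character of that image is unramified once it kills $\gamma$.

(iii) Let $J\subset G$ be the image of the kernel of the tame character of the inertia group at $\ell$ with values in $\Z_p(1)$. It is a finite group of order prime to $p$, normalised by $\G_{\Q_\ell}$, on which $\chi$ is non-trivial. Let $e_J\in\cO[J]$ be the averaging idempotent. Then $\rho_C(e_J)$ has rank $1$, and $\G_{\Q_\ell}$ acts on its image and its kernel by the characters $\tr\rho(e_Jg)$ and $\tr\rho((1-e_J)g)$. These take values in $P/I_0$ and lift $\mathbf 1$ and $\chi$, so they are unramified twists of $\mathbf 1$ and $\chi$.

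(iv) If $uw\ne0$, then $\ker\xi$ is not stable under $\Delta$. If $w=0$, then $ub_i\neq0$ for some $i$, and $\xi\rho_C(g_i)$ is not proportional to $\xi$. The case $u=0$ is symmetric.
\end{proof}

\subsection{The closed fibre}
For $\psi=\chi^{\pm1}$, identify $\Hom_\Delta(F,\F(\psi))$ with $\F^m$ by evaluation at the $x_i$. Let $\Sigma_\psi$ be the subspace of homomorphisms vanishing on $\cN$, $x_1$ and $x_2$. By Lemma~\ref{cft} it is isomorphic to $\Hom_\cO(A'_\psi,\F)$, so it has dimension $r_\psi$.

\begin{lemma}\label{fibre}
The reduced fibre of $Y$ over $\gm_P$ is the union of the projective spaces
\[
\{c=0,\ u=1,\ (w:b)\text{ with }b\in\Sigma_\chi\}\quad\text{and}\quad
\{b=0,\ w=1,\ (u:c)\text{ with }c\in\Sigma_{\chi^{-1}}\},
\]
which meet in the point $b=c=0$, $u=w=1$.
\end{lemma}

\begin{proof}
At a geometric point over $\gm_P$ the elements $z,a_i,d_i,b_ic_j$ vanish, so $b=0$ or $c=0$. Suppose that $c=0$. The point lies in $W$ if and only if $u\ne0$ and $(w,b)\neq0$. The restriction of $\rho$ to $F$ is $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$, where $\beta$ is the equivariant homomorphism with $\beta(x_i)=b_i$. The ideal $I$ vanishes if and only if $\beta(\cN)=0$, and \eqref{local} reduces to $b_1=b_2=0$. The case $b=0$ is symmetric.
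\end{proof}

\section{Cohomology of the Koszul complex}

\subsection{A vanishing theorem}

\begin{lemma}\label{toric}
One has $\rH^0(Z,\cO_Z(i,j))=B[u,w]_{(i,j)}$. If $q\geqslant1$ and $\rH^q(Z,\cO_Z(i,j))\neq0$, then $\min(i,j,i+j)\leqslant-q-1$.
\end{lemma}

\begin{proof}
By flat base change it is enough to compute the graded pieces of $\rH^q(W^\circ,\cO_{W^\circ})$. Cover $W^\circ$ by
\[
W'=\{u\neq0,\ (w,b)\ne0\}\quad\text{and}\quad W''=\{w\ne0,\ (u,c)\neq0\},
\]
whose intersection is the affine scheme $D(uw)$.

The open set $W'$ is the complement of the common zeros of $m+1$ variables in $D(u)$. Its ring of functions is $B^\circ[u^{\pm1},w]$, and its only higher cohomology is in degree $m\geqslant2$. The latter has a basis of Laurent monomials with negative exponents in $w$ and in all the $b_i$, and non-negative exponents in the $c_i$. The degree $(i,j)$ of such a monomial satisfies $j\leqslant-m-1$. Likewise, the higher cohomology of $W''$ is in degree $m$ and has $i\leqslant-m-1$.

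The Mayer--Vietoris sequence now gives the claims for $q=0$ and $q\geqslant2$. It also shows that $\rH^1$ has a basis of monomials with negative exponents in both $u$ and $w$. For these $i+j\leqslant-2$.
\end{proof}

\begin{prop}\label{vanishing}
For $t\in\{0,1\}$, the complex $\RG(Z,\cK(t))$ has no cohomology in positive degrees, and the natural map $B[u,w]_{(t,t)}\to\rH^0(Z,\cK(t))$ is surjective.
\end{prop}

\begin{proof}
The two coordinates of each $\deg s_\nu$, as well as their sum, are at most $1$. Hence $(\bigwedge^r\cE^\vee)(t)$ is a sum of line bundles $\cO_Z(i,j)$ with $\min(i,j,i+j)\geqslant-r$. Consider the spectral sequence
\[
E_1^{-r,q}=\rH^q\big(Z,(\textstyle\bigwedge^r\cE^\vee)(t)\big)\Longrightarrow\rH^{q-r}(Z,\cK(t)).
\]
By Lemma~\ref{toric} a non-zero term has $q=0$ or $q<r$. The only such term of total degree $\geqslant0$ is $E_1^{0,0}=B[u,w]_{(t,t)}$.
\end{proof}

We put
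\[
R=\rH^0(Z,\cK),\qquad\Omega=\rH^0(Z,\cK(1)).
\]
By Proposition~\ref{vanishing}, $R$ is a quotient ring of $P$. The augmentation $\cK\to\cO_Y$ shows that $Y\to\Spec P$ factors through $\Spec R$. In particular $R\neq0$, by Lemma~\ref{fibre}.

\subsection{Finiteness over the weight space}
We use the following results of Pan, stated only in the case we need. Both hold for every odd $p$, since $\chi$ is trivial on $\G_{\Q_p}$.

\begin{thm}[Pan]\label{pan}
\begin{enumerate}
\item Let $D$ be a complete Noetherian local $\cO$-algebra which is a domain with residue field $\F$. Let $\varrho$ be a two-dimensional representation of $\G_\Q^{Np}$ over a field containing $D$, of determinant $\chi$, whose trace is a continuous $D$-valued lift of $\mathbf 1+\chi$. Suppose that $\varrho_{|\G_{\Q_p}}$ contains a character $\theta:\G_{\Q_p}\to D^\times$, and that the values of $\tr\varrho$ and $\theta$ generate $D$ topologically over $\cO$. Then $D$ is finite over the power series ring over $\cO$ whose variable acts as $\theta(\gamma)-1$.
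\item An irreducible representation $\G_\Q^{Np}\to\GL_2(\bar\Q_p)$ with residual semi-simplification $\chi\oplus\mathbf 1$, which is de Rham at $p$ with distinct Hodge--Tate weights, is a twist of the representation attached to a cuspidal newform.
\end{enumerate}
\end{thm}

Part (i) is the finiteness of the universal ordinary pseudo-deformation ring \cite[\S6.1]{Pan}, of which $D$ is a quotient. Part (ii) is a case of \cite[Theorem~1.0.2]{Pan}.

\begin{lemma}\label{finite}
Every finite $P$-module supported on $\pi(Y)$ is finite over $\varLambda$.
\end{lemma}

\begin{proof}
It is enough to treat $D=P/\mathfrak q$ with $\mathfrak q\in\pi(Y)$. A point of $Y$ above $\mathfrak q$ gives a representation $\rho_C$ over a field $C\supset D$. As $p$ is odd, we can form $\varrho=\rho_C\otimes\kappa^{-1/2}$. By Lemma~\ref{points} it has determinant $\chi$, and $\G_{\Q_p}$ acts on $\ker\xi$ by a character $\theta$ with $\theta(\gamma)=(1+X)^{1/2}$ and $\theta(\varphi)=(1+z)^{-1}$. The closed subalgebra generated by the values of $\theta$ and $\tr\varrho$ thus contains $X$, $z$ and the values of $\tr\rho_C$. It equals $D$ by \eqref{traces}, so Theorem~\ref{pan}(i) applies.
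\end{proof}

It follows that $Y$ is projective over $\varLambda$, and that $Y_x$ is projective over $\cO$.

\subsection{Duality}
Let $\omega_P^\bullet$ be the normalised dualising complex of $P$. We refer to \cite{Ha} for duality theory. By flat base change from $Z^\circ$ one has $\pi^!\omega_P^\bullet\simeq\cO_Z(-1)[4m+2]$. For every bounded coherent complex $\mathcal F$ on $Z$, with derived dual $\mathcal F^\vee$, there is therefore a functorial isomorphism
\begin{equation}\label{duality}
\RHom_P(\RG(Z,\mathcal F),\omega_P^\bullet)\simeq\RG(Z,\mathcal F^\vee(-1))[4m+2].
\end{equation}
Since $\det\cE=\cO_Z(2)$, the self-duality of the Koszul complexes reads
\begin{equation}\label{selfdual}
\cK^\vee\simeq\cK(2)[-4m],\qquad\cK_x^\vee\simeq\cK_x(2)[-4m-1].
\end{equation}

\begin{prop}\label{free}
The complexes $\RG(Z,\cK)$ and $\RG(Z,\cK(1))$ are concentrated in degree $0$. The ring $R$ is finite and free over $\varLambda$, and $\Omega\simeq\Hom_\varLambda(R,\varLambda)$ as $P$-modules.
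\end{prop}

\begin{proof}
Put $C_t=\RG(Z,\cK(t))$ for $t=0,1$. By \eqref{duality} and \eqref{selfdual}, the dual of $C_t$ is $C_{1-t}[2]$. By local duality, $\rH^i_{\gm_P}(C_t)$ is then the Matlis dual of $\rH^{2-i}(C_{1-t})$.

The cohomology of $C_t$ lies in degrees $\leqslant0$ by Proposition~\ref{vanishing}. It is supported on $\pi(Y)$, which has dimension at most $2$ by Lemma~\ref{finite}. Hence $\rH^i_{\gm_P}(C_t)=0$ for $i>2$, which means that $C_{1-t}$ has no cohomology in negative degrees. So $C_0=R$ and $C_1=\Omega$.

The same duality now shows that $\rH^i_{\gm_P}(R)=0$ for $i\ne2$. Thus $R$ is Cohen--Macaulay of dimension $2$, with canonical module $\Omega$. Being finite over the regular ring $\varLambda$ of dimension $2$, it is free over $\varLambda$, and its canonical module is $\Hom_\varLambda(R,\varLambda)$.
\end{proof}

Taking the cone of multiplication by $X-x$, we obtain for every $x\in\varpi\cO$
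\begin{equation}\label{special}
\RG(Z,\cK_x)=R/(X-x),\qquad\RG(Z,\cK_x(1))=\Omega/(X-x)\Omega .
\end{equation}

\section{Modularity}

\subsection{The map to the Hecke algebra}
We recall some facts from Hida theory \cite{Hi,Wi}. The $\varLambda$-algebra $\T$ is finite and free, and is generated by the $T_\ell$ for $\ell\nmid Np$ and the $U_\ell$ for $\ell\mid Np$. It is reduced, because $\chi$ has conductor $N$. It carries a pseudo-character of $\G_\Q^{Np}$ lifting $\mathbf 1+\chi$ and sending $\Frob_\ell$ to $T_\ell$. Over the residue field $L$ at a minimal prime, this is the trace of an absolutely irreducible representation $\rho_L$ of determinant $\chi\kappa$. For each $\ell\mid Np$, the restriction of $\rho_L$ to $\G_{\Q_\ell}$ has an unramified quotient of rank $1$ on which $\Frob_\ell$ acts by $U_\ell$.

\begin{prop}\label{surj}
There is a surjective $\varLambda$-algebra homomorphism $R\to\T$ sending $\tr\rho(\Frob_\ell)$ to $T_\ell$ for $\ell\nmid Np$, and $1+z$ to $U_p$.
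\end{prop}

\begin{proof}
Let $D$ be the image of $\T$ in $L$. The $D$-algebra generated by the image of $\rho_L$ is finite over $D$, since the trace pairing is non-degenerate. Its quotient by the radical is $\F\times\F$, through $\chi$ and $\mathbf 1$, by \cite[Theorem~1.4.4]{BC}. Hence $\rho_L(\G_H)$ is a pro-$p$ group and $\rho_L$ factors through $G$.

Choose a basis in which $\Delta$ acts by $\left(\begin{smallmatrix}\chi&0\\0&1\end{smallmatrix}\right)$. The entries of the $\rho_L(g_i)-1$ and the element $U_p-1$ define a homomorphism $B^\circ\to L$. By \eqref{traces}, the product of these maps over all $L$ sends $P^\circ$ to $\T$, and sends $z,a_i,d_i,b_ic_j$ to its maximal ideal. We obtain a $\varLambda$-algebra homomorphism $P\to\T$ and maps $B\to L$, under which $\rho$ specialises to $\rho_L$ by continuity.

Let $\xi$ be the unramified quotient of $\rho_{L}$ at $p$. As $\rho_L$ is irreducible, neither all the $b_i$ nor all the $c_i$ vanish in $L$. So $(\rho_L,\xi)$ lies in $W$ and defines a point of $Y(L)$. Each map $P\to L$ therefore factors through $R$, and so does $P\to\T$.

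The image contains $U_p$ and the values of the pseudo-character. It thus contains the $T_\ell$, and also $U_\ell=\tr\rho(e_J\Frob_\ell)$ for $\ell\mid N$, with $e_J$ as in the proof of Lemma~\ref{points}(iii).
\end{proof}

\subsection{Points of classical weight}
We will use the following case of \cite[Theorem~5.4]{NT}.

\begin{thm}[Newton--Thorne]\label{NT}
Let $g$ be a cuspidal newform of weight at least $2$ which does not have complex multiplication by a subfield of $\Q(\mu_{p^\infty})$. Then the Bloch--Kato Selmer group $\rH^1_{\mathrm f}(\Q,\ad^0\rho_g)$ of its $p$-adic representation vanishes.
\end{thm}

The hypothesis holds whenever the level of $g$ is prime to $p$.

For an integer $k\geqslant3$ with $k\equiv1\pmod{p-1}$, put $x_k=(1+p)^{k-1}-1$. At $X=x_k$ the character $\kappa$ specialises to $\varepsilon^{k-1}$. The unramified Iwasawa module of $H\Q_\infty$ becomes finite-dimensional after inverting $p$. We may therefore fix such a $k$ for which $(1+p)^{1-k}$ is not an eigenvalue of $\gamma$ on that vector space.

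\begin{lemma}\label{classical}
Every point of $Y_{x_k}(\bar\Q_p)$ has as its representation $\rho_g$ for an ordinary cuspidal newform $g$ of weight $k$, level $N$ and character $\chi$. Distinct points give distinct newforms.
\end{lemma}

\begin{proof}
Let $(V,\xi)$ be the pair given by the point. The representation $V$ is continuous, because $P\to\bar\Q_p$ factors through the finite $\cO$-algebra $R/(X-x_k)$.

Suppose that $V'\subset V$ is a $G$-stable line. By Lemma~\ref{points}(iv) one has $V=V'\oplus\ker\xi$ as representations of $\G_{\Q_p}$, so $V'$ is unramified at $p$. Its character lifts $\mathbf 1$ or $\chi$, and hence equals $\mathbf 1$ or $\chi$, as $\Q_\infty/\Q$ is totally ramified at $p$. Thus $V$ defines a class in $\rH^1(G,\chi^{\pm1}\varepsilon^{1-k})$ which vanishes at $p$. This class is non-zero, since a $G$-stable complement to $V'$ would be ramified at $p$ and hence equal to $\ker\xi$. Its restriction to $H\Q_\infty$ is then a non-zero equivariant homomorphism. It is unramified above $p$, and also above $N$ by Lemma~\ref{points}(iii). This contradicts the choice of $k$, so $V$ is irreducible.

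An ordinary representation of $\G_{\Q_p}$ is semi-stable \cite{PR}. The monodromy operator shifts the slopes of Frobenius by $1$, whereas those of $V$ differ by $k-1\geqslant2$. So $V$ is crystalline. By Theorem~\ref{pan}(ii) and a comparison of Hodge--Tate weights, $V\simeq\rho_g$ for a newform $g$ of weight $k$. By local-global compatibility and Lemma~\ref{points}, the form $g$ is ordinary, of level $N$ and character $\chi$.

Finally, an isomorphism between the representations of two points commutes with $\Delta$, so it is diagonal. The line spanned by $\xi$ is that of the inertia invariants in the dual of $V$, and it determines $z$. Hence $V$ determines the point.
\end{proof}

\begin{lemma}\label{etale}
The scheme $Y_{x_k}[\frac1p]$ is finite and \'etale over $E$.
\end{lemma}

\begin{proof}
It is of finite type over $E$, so it suffices to show that its tangent spaces vanish. A tangent vector at the point attached to $g$ gives a deformation $\rho_\epsilon$ of $\rho_g$ to the dual numbers $\bar\Q_p[\epsilon]$. By Lemma~\ref{points}, its determinant and its restrictions to the inertia groups at $\ell\mid N$ are constant. At $p$ it is an extension of an unramified representation by the twist of an unramified representation by $\varepsilon^{k-1}$, so it is crystalline by the slope argument above. Its class thus lies in $\rH^1_{\mathrm f}(\Q,\ad^0\rho_g)$, which vanishes by Theorem~\ref{NT}. The last paragraph of the preceding proof applies over $\bar\Q_p[\epsilon]$ and shows that the tangent vector is zero.
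\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmC}]
The closure in $Z$ of a point of $Y_{x_k}[\frac1p]$ has dimension $1$, so the local ring of $Z$ at that point is regular of dimension $4m+1$. By Lemma~\ref{etale}, the $4m+1$ equations of $Y_{x_k}$ generate its maximal ideal, hence form a regular sequence. Thus $\cK_{x_k}[\frac1p]$ resolves the structure sheaf of $Y_{x_k}[\frac1p]$. By \eqref{special} and Proposition~\ref{free} it follows that
\[
\rk_\varLambda R=\#Y_{x_k}(\bar\Q_p).
\]
The ordinary $p$-stabilisations of the newforms of Lemma~\ref{classical} are congruent to $f$. They give distinct homomorphisms $\T/(X-x_k)\to\bar\Q_p$, whence $\rk_\varLambda R\leqslant\rk_\varLambda\T$. As $R$ is free over $\varLambda$, the surjection of Proposition~\ref{surj} is an isomorphism. Proposition~\ref{free} then gives $\Omega\simeq\Hom_\varLambda(\T,\varLambda)\simeq\bS$.
\end{proof}

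\section{Local structure of the Hecke algebra}

\subsection{The Cohen--Macaulay type}

\begin{proof}[\bf Proof of Theorem~\ref{thmA}(i)]
By Theorem~\ref{thmC} the type is $\dim_\F\Hom_P(\Omega,\F)$. By Proposition~\ref{vanishing}, $\Omega$ is generated by the sections \eqref{sections}. An element $h\in\Hom_P(\Omega,\F)$ is therefore determined by
\[
h(uw)\in\F,\qquad\beta=(h(u^2b_i))_i\in\F^m,\qquad\beta'=(h(w^2c_i))_i\in\F^m .
\]
Every element of degree $(1,1)$ of the ideal $(s_1,\dots,s_{4m})$ maps to zero in $\Omega$. For $r\in\cN$, this applies to $u^2$ times the upper right entry of $\rho(r)$, and shows that $\beta$, viewed in $\Hom_\Delta(F,\F(\chi))$, vanishes at $r$. It also applies to $u$ times the last two elements of \eqref{local}. As $d_1$ and $d_2-z$ lie in $\gm_P$, this gives $\beta(x_1)=\beta(x_2)=0$. So $\beta\in\Sigma_\chi$, and symmetrically $\beta'\in\Sigma_{\chi^{-1}}$. We obtain an injection
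\[
\Hom_P(\Omega,\F)\hookrightarrow\F\oplus\Sigma_\chi\oplus\Sigma_{\chi^{-1}} .
\]
Conversely, evaluation at an $\F$-point of the closed fibre of $Y$ is an element of $\Hom_P(\Omega,\F)$. By Lemma~\ref{fibre}, the points with $u=w=1$ give all the triples $(1,\beta,0)$ and $(1,0,\beta')$, and these span the right hand side. The injection is thus bijective.
\end{proof}

\subsection{The Gorenstein case}

\begin{proof}[\bf Proof of Theorem~\ref{thmA}(ii)]
The first claim follows from (i). Suppose that $A'_\chi=A'_{\chi^{-1}}=0$. By Lemma~\ref{fibre} the closed fibre of the projective $\varLambda$-scheme $Y$ is a single point. So $Y$ is the spectrum of a local ring which is finite over $\varLambda$. This ring has dimension at most $2$, and is the quotient of a regular local ring of dimension $4m+2$ by $4m$ elements. These elements therefore form a regular sequence. Hence $\cK$ resolves $\cO_Y$, and Theorem~\ref{thmC} shows that $Y=\Spec\T$ is a complete intersection.

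The cotangent space of $\T/(\varpi,X)$ is then $\Phi_{y_f}/\varpi\Phi_{y_f}$, where $y_f$ is the point defined in \S\ref{at-f}. By Proposition~\ref{cotangent} below, whose proof uses only \S\ref{sec:moduli}, it has dimension at most $2$. So $\T$ is a quotient of $\varLambda[[t_1,t_2]]$. Being a complete intersection of dimension $2$, it is the quotient by two elements.
\end{proof}

\section{Congruence numbers}

\subsection{A congruence formula on \texorpdfstring{$Y$}{Y}}
Let $y\in Y(\cO)$ be a section of $Y\to\Spec\cO$. Composing it with $Y\to\Spec R=\Spec\T$ gives $\lambda_y:\T\to\cO$. Conversely, the support of $R$ is contained in $\pi(Y)$, so $Y\to\Spec\T$ is surjective. As it is also proper, every homomorphism $\T\to\cO$ has the form $\lambda_y$ after a finite extension of $E$.

Write $\lambda=\lambda_y$ and $x=\lambda(X)$, and let $\ga\subset\cO_Z$ be the ideal sheaf of $y$. Since $Z$ and $\Spec\cO$ are regular, $\ga$ is generated near the closed point of $y$ by a regular sequence $\tau_1,\dots,\tau_n$, where $n=4m+1$. Trivialise $\cE$ there and write the $n$ equations of $Y_x$ as $M\tau$ for a square matrix $M$. By definition
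\[
\Phi_y=\ga/\big(\ga^2+(s_1,\dots,s_{4m},X-x)\big),
\]
so $\Fitt_\cO(\Phi_y)$ is generated by $j=\det M(y)\in\cO$.

\begin{proof}[\bf Proof of Theorem~\ref{thmD}]
Let $\alpha:\cK_x\to y_*\cO$ be the augmentation. Its dual, twisted by $\cO_Z(-1)[n]$, is by \eqref{selfdual} a morphism $\alpha^*:y_*\cO\to\cK_x(1)$. Here and below we trivialise line bundles on $\Spec\cO$. Consider the composite
\begin{equation}\label{composite}
y_*\cO\xrightarrow{\ \alpha^*\ }\cK_x(1)\xrightarrow{\ \alpha(1)\ }y_*\cO .
\end{equation}
Locally $\alpha$ is represented by the map from the Koszul complex of $M\tau$ to that of $\tau$ given by the exterior powers of $M$. So $\alpha^*$ is given by $\det M$ in degree $0$, and \eqref{composite} is multiplication by $j$ up to a unit.

Now apply $\RG(Z,-)$. By \eqref{special} and Theorem~\ref{thmC}, we obtain $\T$-linear maps
\[
\cO\xrightarrow{\ \iota\ }\Hom_\cO(\T_x,\cO)\xrightarrow{\ \mathrm{ev}\ }\cO,
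\]
where $\T$ acts on $\cO$ through $\lambda$. By the functoriality of \eqref{duality}, $\iota$ is the dual of the surjection $\RG(\alpha)=\lambda:\T_x\to\cO$ of free $\cO$-modules. Its image is thus $\cO\lambda$.

The map $\mathrm{ev}$ is surjective, because one of the sections \eqref{sections} generates $\cO_Z(1)$ along $y$. It is therefore evaluation at an element $t\in\T_x$ which is not divisible by $\varpi$. As $\mathrm{ev}$ is $\T$-linear, $t$ lies in $\Ann(\ker\lambda)$. By \eqref{composite} we have $(\lambda(t))=(j)$.

In particular $j\in\eta_\lambda$, which proves the theorem when $\eta_\lambda=0$. If $\eta_\lambda\neq0$, then $\lambda$ is the projection onto a direct factor of the ring $\T_x[\frac1p]$. In this case $\Ann(\ker\lambda)$ is free of rank $1$ over $\cO$, and it is generated by $t$ since $\varpi\nmid t$. So $\eta_\lambda=(\lambda(t))=(j)$.
\end{proof}

\subsection{The cotangent module at \texorpdfstring{$f$}{f}}\label{at-f}
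Let $y_f\in Y(\cO)$ be the point where $u=w=1$ and all the other variables vanish. Its representation is $\chi\oplus\mathbf 1$, and $U_p=1+z$ takes the value $1$ there. So $\lambda_{y_f}$ is the system of eigenvalues of $f$.

\begin{prop}\label{cotangent}
There is an exact sequence of $\cO$-modules
\[
0\to\cO^2/\big\langle(-l_\chi,o_\chi),(l_{\chi^{-1}},o_{\chi^{-1}})\big\rangle\to\Phi_{y_f}\to A'_\chi\oplus A'_{\chi^{-1}}\to0 .
\]
\end{prop}

\begin{proof}
On the chart $u=w=1$, the module $\ga/\ga^2$ is free on $z$ and the $a_i,b_i,c_i,d_i$. Modulo $\ga^2$, the four entries of $\rho-1$ are homomorphisms on $F$. They identify the spans of the $a_i$, $b_i$, $c_i$ and $d_i$ with the eigenspaces $F^{\mathrm{ab}}_\psi$ for $\psi=\mathbf 1$, $\chi$, $\chi^{-1}$ and $\mathbf 1$, respectively. Dividing by $I$ replaces $F^{\mathrm{ab}}$ by $\gX$. Moreover $\gX_{\mathbf 1}=\Gal(\Q_\infty/\Q)\otimes\cO$ is free on $\gamma$, and $\varphi$ is zero in it. Hence
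\[
\ga/(\ga^2+I)=\cO z\oplus\cO a_1\oplus\cO d_1\oplus\gX_\chi\oplus\gX_{\chi^{-1}},
\]
and in this module
\[
a_2=d_2=0,\qquad(b_1,b_2)=(\gamma_\chi,\varphi_\chi),\qquad(c_1,c_2)=(\gamma_{\chi^{-1}},\varphi_{\chi^{-1}}).
\]
For quadratic $\chi$ the last two summands are two separate copies of $\gX_\chi$.

The equations \eqref{local} give $a_1=-c_1$, $d_1=-b_1$ and $z=c_2=b_2$. The equation $X=0$ gives $a_1+d_1=0$. Eliminating $z$, $a_1$ and $d_1$, we find
\[
\Phi_{y_f}=(\gX_\chi\oplus\gX_{\chi^{-1}})\big/\big\langle\gamma_\chi+\gamma_{\chi^{-1}},\ \varphi_\chi-\varphi_{\chi^{-1}}\big\rangle .
\]
Both relations lie in the submodule generated by the $\gamma_\psi$ and $\varphi_\psi$. By Lemma~\ref{cft} the quotient by this submodule is $A'_\chi\oplus A'_{\chi^{-1}}$, and the submodule is defined by the two relations $o_\psi\varphi_\psi=l_\psi\gamma_\psi$. Substituting $\gamma_{\chi^{-1}}=-\gamma_\chi$ and $\varphi_{\chi^{-1}}=\varphi_\chi$ gives the result.
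\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmB}]
Over the discrete valuation ring $\cO$, Fitting ideals are multiplicative in exact sequences. By Theorem~\ref{thmD}, Proposition~\ref{cotangent} and \eqref{AA}, the congruence ideal of $f$ is
\begin{multline*}
(l_\chi o_{\chi^{-1}}+l_{\chi^{-1}}o_\chi)\Fitt_\cO(A'_\chi)\Fitt_\cO(A'_{\chi^{-1}})\\
=\Big(\frac{l_\chi}{o_\chi}+\frac{l_{\chi^{-1}}}{o_{\chi^{-1}}}\Big)\Fitt_\cO(A_\chi)\Fitt_\cO(A_{\chi^{-1}}).
\end{multline*}
By \eqref{L-inv} the first factor on the right is $-(\cL(\chi)+\cL(\chi^{-1}))/\log_p(1+p)$, and $\log_p(1+p)\in p\Z_p^\times$. The characters $\psi=\chi^{\pm1}$ are odd, of order prime to $p$, and different from the Teichm\"uller character. The theorem of Mazur and Wiles \cite[Theorem~2, p.~216]{MW} therefore gives $\Fitt_\cO(A_\psi)=(L(\psi^{-1},0))$. Hence the congruence ideal is generated by $c_f$.
\end{proof}

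\begin{rem}
One has $c_f\neq0$ by the Baker--Brumer theorem, as shown in \cite{BDP}. When $A'_\chi$ or $A'_{\chi^{-1}}$ is non-zero, $\T/X\T$ is not a complete intersection by Theorem~\ref{thmA}. The numerical criterion \cite{Le} then shows that its cotangent module at $f$ has length strictly greater than that of $\cO/(c_f)$. So Theorem~\ref{thmD} becomes false in exactly these cases if one replaces $Y$ by $\Spec\T$ at the point $f$.
\end{rem}

\end{document}
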